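\documentclass[11pt]{article}

\usepackage[a4paper, total={5.8in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of uniqueness in the local Donaldson-Scaduto conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Gibbons-Hawking space whose monopole points are the vertices of a convex $n$-gon. Esfahani and Li constructed special Lagrangians in $X\times\R^2$ with $n$ asymptotically cylindrical ends, and Bera, Esfahani and Li proved that these are the only special Lagrangian $n$-holed 3-spheres with such ends. We give a short proof of this uniqueness theorem, based on one degree computation. The proof uses no decay rate along the ends and no assumption on the topology, so it also rules out the other topological types that had been left open.
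\end{abstract}

\section{Introduction}

In the picture proposed by Donaldson and Scaduto \cite{DS}, certain associative submanifolds of a $G_2$-manifold with small $K3$ fibers concentrate along graphs in the base. They conjectured that a trivalent vertex of such a graph has a unique model: an associative in $K3\times\R^3$ with three cylindrical ends whose cross-sections are holomorphic spheres.

In the local version of this problem, the $K3$ surface is replaced by a Gibbons-Hawking space $X$, of ALE or ALF type, whose monopole points $p_1,\dots,p_n$ are the vertices of a convex polygon in $\R^2\times\{0\}$. The edge $[p_i,p_{i+1}]$ has a unit direction $v_i$ and an outward unit normal $\tilde v_i$, and above it lies a sphere $\Sigma_i\subset X$.

\begin{conjecture}[Local Donaldson-Scaduto conjecture]\label{conj}
For $n=3$, exactly one associative submanifold of $X\times\R^3$ is asymptotically cylindrical with ends $\Sigma_i\times(\R^+ v_i)$, $i=1,2,3$.
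\end{conjecture}

This reduces to a question about special Lagrangians in $X\times\R^2$, which makes sense for all $n\geq3$. Given $\tau_1,\dots,\tau_n\in\R^2$, put
\begin{equation}\label{models}
L_i=\Sigma_i\times(\tau_i+\R^+\tilde v_i),\qquad c_i=(p_{i+1}-p_i)\cdot\tau_i .
\end{equation}
Thus $L_i$ is one half of the cylinder $\Sigma_i\times\{y\mid (p_{i+1}-p_i)\cdot y=c_i\}$. Existence was settled by Esfahani and Li, whose construction is recalled in Section \ref{prelim}.

\begin{proposition}[Existence \cite{EL}]\label{existence}
For every $c=(c_1,\dots,c_n)$ with $\sum c_i=0$, there is a $U(1)$-invariant asymptotically cylindrical special Lagrangian $L(c)\subset X\times\R^2$ with ends $L_1,\dots,L_n$. It is homeomorphic to an $n$-holed 3-sphere.
\end{proposition}

Bera, Esfahani and Li \cite[Theorem 1]{BEL} proved that every special Lagrangian with these ends which is homeomorphic to an $n$-holed 3-sphere is one of the $L(c)$. They also showed that the only other possible topologies are $n$-holed connected sums of copies of $S^2\times S^1$, and expected these not to occur \cite[Appendix A]{BEL}. We give a simpler proof of their theorem, in which the topological hypothesis plays no role.

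\begin{theorem}\label{main}
Let $L\subset X\times\R^2$ be an asymptotically cylindrical special Lagrangian submanifold with ends $L_1,\dots,L_n$. Then $\sum c_i=0$ and $L=L(c)$.
\end{theorem}

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds, with uniqueness among smooth submanifolds of any topological type.
\end{corollary}

As in \cite{BEL}, we first show that $L$ is $U(1)$-invariant. Its free orbits form a surface $S\subset\R^2_u\times\R^2_y$, and the main task is to prove that $S$ is a graph over the polygon. For a unit vector $a=(a_1,a_2)$, write $a^\perp=(-a_2,a_1)$ and consider
\begin{equation}\label{Fa}
F_a:S\to\R^2,\qquad F_a(u,y)=(a\cdot u,\ a^\perp\cdot y).
\end{equation}
The special Lagrangian equations make the Jacobian of $F_a$ non-negative, and the model cylinders show that a generic value is taken at most once. It follows that every $F_a$ is injective. Now two points $(u,y)$ and $(u,y')$ of $S$ have the same image under $F_a$ when $a$ is parallel to $y-y'$. So they coincide, and $S$ is a graph.

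\begin{remark}
The proof in \cite{BEL} computes the degree of the projection to the $u$-plane instead. This projection collapses each model cylinder onto an edge, so that proof needs exponential decay, a Harnack lower bound, and the leading term of an eigenfunction expansion along each end. Critical points of the projection are then excluded by a study of nodal sets, which needs the boundary structure of $L/U(1)$ and its simple connectivity. None of these steps is required here, because for generic $a$ the map $F_a$ is already non-degenerate on the reduced models, and its Jacobian has a sign from the start.
\end{remark}

\begin{remark}
The argument for $U(1)$-invariance and the plan of ending with a Dirichlet problem are taken from \cite{BEL}. The components of $F_a$ are the classical partial Legendre coordinates, which are used in \cite{BEL} locally and along the ends. Our contribution is the observation that a degree count makes them global coordinates. The Taylor expansion in Lemma \ref{local} is standard and also appears in \cite{BEL}, and Joyce \cite{Joyce} used winding numbers to study $U(1)$-invariant special Lagrangians in $\C^3$. Testing the univalence of a planar map on all linear combinations of its components, together with their conjugate functions, is familiar from the Rad\'o-Kneser-Choquet theorem (see \cite{Duren}) and from the work of Clunie and Sheil-Small \cite{CS} and of Alessandrini and Nesi \cite{AN}.
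\end{remark}

\medskip
\noindent
\textbf{Organization.} Section \ref{prelim} fixes the notation, deduces Corollary \ref{cor} from Theorem \ref{main}, and states the general facts we quote. Section \ref{proof} proves Theorem \ref{main} for connected $L$, which covers \cite[Theorem 1]{BEL}. Appendix \ref{topology} checks that connectedness is automatic. No result of \cite{BEL} is assumed.

\section{Preliminaries}\label{prelim}

Our conventions are those of \cite{BEL}. The calibrated submanifolds we consider are smooth, without boundary, and properly embedded.

\medskip
\noindent
\textbf{Hyperk\"ahler structure.} Let $U\subset\R^2$ be an open convex polygon with vertices $p_1,\dots,p_n$ in counterclockwise order, with indices taken modulo $n\geq 3$. Then
\[
v_i=\frac{p_{i+1}-p_i}{|p_{i+1}-p_i|},\qquad \tilde v_i=-v_i^\perp .
\]
Write $u=(u_1,u_2)$, and regard $\R^2$ as the plane $u_3=0$ in $\R^3$. For a constant $A\geq0$, let
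\[
V=A+\sum_{i=1}^n\frac1{2|(u,u_3)-p_i|}.
\]
The Gibbons-Hawking space $X$ carries a $U(1)$-action with generator $\xi$ and smooth orbit map $\pi=(u,u_3):X\to\R^3$. There is one fixed point $q_i$ above each $p_i$, and all other orbits are free. Away from the fixed points, the metric and the K\"ahler forms are
\[
g=V^{-1}\theta^2+V\sum_{j=1}^3du_j^2,\qquad \omega_j=\theta\wedge du_j+V\,du_{j+1}\wedge du_{j+2},
\]
where $j$ is taken modulo 3, and $\theta$ is a connection form with $\theta(\xi)=1$ and $d\theta=-*dV$. The action preserves each $\omega_j$, and $\iota_\xi\omega_j=du_j$. We set $\Sigma_i=\pi^{-1}[p_i,p_{i+1}]$.

\medskip
\noindent
\textbf{Calabi-Yau structure.} On $Z=X\times\R^2_y$ we use the product metric and
\[
\omega=\omega_3+dy_2\wedge dy_1,\qquad \Omega=(\omega_1+i\omega_2)\wedge(dy_2+i\,dy_1).
\]
A 3-dimensional submanifold is special Lagrangian if $\omega$ and $\Im\Omega$ vanish on it. Equivalently, it is calibrated by $\Re\Omega$ for a suitable orientation.

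\medskip
\noindent
\textbf{Asymptotically cylindrical submanifolds.} Parametrize $L_i$ by $(q,t)\mapsto(q,\tau_i+t\tilde v_i)$. We call $L$ asymptotically cylindrical with ends $L_1,\dots,L_n$ if, outside a compact set, it is the union of the graphs of normal vector fields $\nu_i$ over $L_i\cap\{t>t_0\}$, where $|\nu_i|+|\nabla\nu_i|\to0$ as $t\to\infty$. Thus the $i$-th end of $L$ is parametrized by $(q,t)\in\Sigma_i\times(t_0,\infty)$, and on it
\begin{equation}\label{ends}
u=u(q)+o(1),\qquad u_3=o(1),\qquad y=\tau_i+t\tilde v_i+o(1).
\end{equation}
The errors and their first derivatives tend to zero uniformly in $q$ as $t\to\infty$. The definition in $X\times\R^3$ is analogous.

\medskip
\noindent
\textbf{The Esfahani-Li family.} Suppose $\sum c_i=0$, and choose numbers $b_i$ with $b_{i+1}-b_i=c_i$. In \cite[Section 3]{EL} one finds a convex function $\varphi_b\in C(\overline U)\cap C^\infty(U)$ solving
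\begin{equation}\label{dirichlet}
\det D^2\varphi=V\ \text{ in }U,\qquad \varphi(p_i)=b_i,\qquad \varphi\text{ is affine on each edge}.
\end{equation}
By definition, $L(c)$ is the closure in $Z$ of the set $\{u_3=0,\ u\in U,\ y=\nabla\varphi_b(u)\}$.

\medskip
\noindent
\textbf{$G_2$-structure.} The associative submanifolds of $X\times\R^3=Z\times\R_{y_3}$ are those calibrated by $\phi=-dy_3\wedge\omega-\Im\Omega$. The following reduction is the one used in \cite{BEL}.

\begin{proof}[Proof of Corollary \ref{cor}, given Theorem \ref{main}]
Let $P$ be an associative with the prescribed ends. It has no compact component, since $\phi$ is exact. It is minimal, so $y_3|_P$ is harmonic. This function tends to zero at infinity, hence vanishes, and $P\subset Z$. The rotation $R(y_1,y_2)=(y_2,-y_1)$ takes $v_i$ to $\tilde v_i$ and satisfies $R^*\Re\Omega=-\Im\Omega$. It therefore identifies the associatives in Conjecture \ref{conj} with the special Lagrangians having the ends \eqref{models} with all $\tau_i=0$. By Proposition \ref{existence} and Theorem \ref{main}, there is exactly one of these.
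\end{proof}

\noindent
\textbf{Standard facts.} Besides the maximum principle and Sard's theorem, we use the following.
\begin{itemize}
\item[(A)] For a proper smooth map from an oriented surface to a connected oriented surface, all regular values have the same signed number of preimages, called the degree. For a smooth map $F$ from a closed disc $D$ to $\R^2$ and a regular value $w\notin F(\partial D)$, the signed number of preimages of $w$ is the winding number of $F|_{\partial D}$ around $w$.
\item[(B)] A harmonic function on a connected Riemannian manifold which vanishes to infinite order at a point is identically zero \cite{Aronszajn}.
\item[(C)] A convex function on an open convex polygon which is bounded above extends continuously to the closed polygon (\cite{GKR}; see \cite[Theorem 10.3]{Rockafellar}).
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $L$ be as in Theorem \ref{main}. We may assume that $L$ is connected: this is clear for an $n$-holed sphere, and holds in general by Lemma \ref{connected}.

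\begin{lemma}[$U(1)$-invariance]\label{invariant}
The functions $y_1,y_2$ are harmonic on $L$, the function $u_3$ vanishes on $L$, and $L$ is $U(1)$-invariant.
\end{lemma}

\begin{proof}
Every vector field $W$ on $Z$ satisfies
\[
(\iota_W\Im\Omega)|_L=-*\big((\iota_W\omega)|_L\big).
\]
This identity is pointwise, and is checked directly on the special Lagrangian plane $\R^3\subset\C^3$. If $W$ preserves $\Omega$, the left side is closed. Taking $W=\partial_{y_2},\,-\partial_{y_1},\,\xi$, we find that $y_1,\,y_2,\,u_3$ are harmonic on $L$. By \eqref{ends} and the maximum principle, $u_3|_L=0$. Hence $\omega(\xi,\cdot)$ vanishes on $TL$. Since $L$ is Lagrangian, $\xi$ is tangent to $L$, and since $L$ is closed in $Z$, the flow of $\xi$ preserves it.
\end{proof}

Let $L^\circ=L\setminus(\{q_1,\dots,q_n\}\times\R^2)$ be the union of the free orbits in $L$. It is open in $L$, and dense for dimension reasons. The quotient $S=L^\circ/U(1)$ is a smooth surface in $(\R^2_u\setminus\{p_1,\dots,p_n\})\times\R^2_y$. The equations $\omega|_L=0$ and $\Im\Omega|_L=0$ become
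\begin{equation}\label{reduced}
V\,du_1\wedge du_2=dy_1\wedge dy_2,\qquad du_1\wedge dy_1+du_2\wedge dy_2=0\qquad\text{on }S.
\end{equation}
We first show that the maps $F_a$ of \eqref{Fa} behave locally like holomorphic functions.

\begin{lemma}[Positivity]\label{local}
The surface $S$ can be oriented so that the following hold for every unit vector $a$.
\begin{itemize}
\item[(i)] The Jacobian of $F_a$ is non-negative.
\item[(ii)] For each $x\in S$ there are an integer $m\geq1$ and arbitrarily small closed discs $D$ around $x$ such that $F_a|_{\partial D}$ avoids $F_a(x)$ and winds $m$ times around it. If $m=1$, then $dF_a$ is invertible at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the complex 1-forms
\[
\alpha_1=\sqrt V\,du_1+i\,dy_2,\qquad \alpha_2=\sqrt V\,du_2-i\,dy_1 .
\]
The equations \eqref{reduced} say that $\alpha_1\wedge\alpha_2=0$ on $S$. So the image of the injective real-linear map $(\alpha_1,\alpha_2):T_xS\to\C^2$ is a complex line. Pulling back multiplication by $i$ gives an almost complex structure $J$ on $S$, and with it an orientation. Write $F_a=(f,h)$. The form
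\[
\alpha:=a_1\alpha_1+a_2\alpha_2=\sqrt V\,df+i\,dh
\]
satisfies $\alpha\circ J=i\alpha$. At each point it is therefore either zero or an orientation-preserving isomorphism onto $\C$. This proves (i).

For (ii), choose a smooth complex-valued coordinate $z$ centered at $x$ such that $J=J_0+O(|z|)$, where $J_0$ is the standard complex structure. The harmonic function $h=a^\perp\cdot y$ is not constant on $L$, because the $\tilde v_i$ span $\R^2$. By (B), $h-h(x)$ vanishes only to finite order at $x$. Hence
\[
\sqrt{V(x)}\,\big(f-f(x)\big)+i\big(h-h(x)\big)=Q+O(|z|^{m+1}),
\]
where $Q\neq0$ is a homogeneous polynomial in $z,\bar z$ of some degree $m\geq1$. In particular $df=O(|z|^{m-1})$, so $\alpha=dQ+O(|z|^m)$. The terms of degree $m-1$ in $\alpha\circ J=i\alpha$ give $dQ\circ J_0=i\,dQ$. Thus $Q$ is a non-zero multiple of $z^m$, and (ii) holds with $D=\{|z|\leq\varepsilon\}$ for all small $\varepsilon$.
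\end{proof}

Next we count preimages by looking far out along the ends. Call a unit vector $a$ \emph{generic} if $a\cdot v_i\neq0$ for all $i$.

\begin{lemma}[Degree]\label{degree}
Let $a$ be generic, and let $(s,r)$ be a regular value of $F_a$ with $s\neq a\cdot p_i$ for all $i$. Then $(s,r)$ has exactly one preimage if $\min_i a\cdot p_i<s<\max_i a\cdot p_i$, and none otherwise.
\end{lemma}

\begin{proof}
Regard $f=a\cdot u$ and $h=a^\perp\cdot y$ as functions on $L$. On the $i$-th end,
\[
h=a^\perp\cdot\tau_i-(a\cdot v_i)\,t+o(1),
\]
so $h:L\to\R$ is proper. Let $I$ be the component of $\R\setminus\{a\cdot p_1,\dots,a\cdot p_n\}$ containing $s$. Since $f^{-1}(I)$ contains no fixed point, the map $F_a:F_a^{-1}(I\times\R)\to I\times\R$ is proper. By (A) and Lemma \ref{local}(i), all its regular values have the same number of preimages. We compute this number at $(s,T)$ for $T\gg0$.

As $T\to+\infty$, the level set $\{h=T\}$ moves out along the ends with $a\cdot v_i<0$. The corresponding edges form an arc of $\partial U$ along which $a\cdot u$ decreases strictly from its maximum to its minimum. The line $\{a\cdot u=s\}$ therefore meets exactly one of these edges if $s$ lies between the two extremes, and none otherwise. By \eqref{ends}, an end whose edge misses this line contains no solution of $(f,h)=(s,T)$ for large $T$.

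Suppose that the line meets the $i$-th edge, where $a\cdot v_i<0$. Define $t_T$ by $a^\perp\cdot\tau_i-(a\cdot v_i)t_T=T$, and put $t'=t-t_T$. All solutions in the $i$-th end have $t'=o(1)$. On $\Sigma_i\times\{|t'|\leq1\}$, the map $(f-s,\,h-T)$ converges in $C^1$, as $T\to\infty$, to
\[
(q,t')\mapsto\big(a\cdot u(q)-s,\ -(a\cdot v_i)\,t'\big).
\]
The zero set of this limit is a single circle, cut out transversally, because the line crosses the edge transversally at an interior point. By the implicit function theorem, the same is true of $(f-s,\,h-T)$ for large $T$. The resulting circle is a union of free orbits, so it is one orbit. Hence $(s,T)$ is a regular value of $F_a$ with exactly one preimage.
\end{proof}

\begin{lemma}[Graphicality]\label{graph}
The projection $u:S\to\R^2$ is a diffeomorphism onto $U$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (Every $F_a$ is an injective local diffeomorphism). Let $a$ be any unit vector, and let $x_1,\dots,x_k\in S$, with $k\geq1$, be distinct points having the same image $w$ under $F_a$. Choose disjoint discs $D_j$ around them as in Lemma \ref{local}(ii), with winding numbers $m_j\geq1$. These winding numbers do not change under small perturbations of $a$ and $w$. By Sard's theorem, we can perturb to a generic $a'$ and a regular value $w'$ of $F_{a'}$ to which Lemma \ref{degree} applies. By (A), $w'$ has at least $m_j$ preimages in $D_j$, so
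\[
m_1+\dots+m_k\leq1 .
\]
Hence $k=1$ and $m_1=1$, as claimed.

\textbf{Step 2} ($u$ is an injective local diffeomorphism). Suppose $u(x)=u(x')$. Choose $a$ with $a^\perp\cdot(y(x)-y(x'))=0$. Then $F_a(x)=F_a(x')$, so $x=x'$. Similarly, suppose $e\in T_xS$ satisfies $du(e)=0$. Choose $a$ with $a^\perp\cdot dy(e)=0$. Then $dF_a(e)=0$, so $e=0$.

\textbf{Step 3} (The image is $U$). If $u(x)\notin\overline U$, there is a generic $a$ with $a\cdot u(x)>\max_i a\cdot p_i$. By Step 1, $F_a(x)$ is a regular value, and this contradicts Lemma \ref{degree}. So the non-empty open set $u(S)$ lies in $\overline U$, and hence in $U$. Moreover, $u(S)=u(L)\cap U$ is closed in $U$, because $u$ approaches $\partial U$ at infinity in $L$. Therefore $u(S)=U$.
\end{proof}

It remains to identify the graph.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{graph} and \eqref{reduced}, we have $S=\{y=\nabla\varphi(u)\}$ for a smooth function $\varphi$ on $U$ with $\det D^2\varphi=V>0$. In particular, $\varphi$ is either convex or concave. Fix $o\in U$. In \eqref{ends}, fix $q$ above an interior point of the $i$-th edge and let $t\to\infty$. Since $\tilde v_i$ is the outward normal, $(\nabla\varphi(u)-\nabla\varphi(o))\cdot(u-o)\to+\infty$. Thus $\varphi$ is convex.

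\textbf{Step 1} ($\varphi$ extends continuously to $\overline U$). Choose pairwise disjoint open cones $H_i\ni\tilde v_i$ in $\R^2_y$. By \eqref{ends}, there is a disc $B$ with $y(L)\subset B\cup H_1\cup\dots\cup H_n$. Again by \eqref{ends}, for every $\varepsilon>0$ the connected set $\nabla\varphi\big(U\cap\{|u-p_i|<\varepsilon\}\big)$ meets both $H_{i-1}$ and $H_i$. It must therefore meet $B$. So there are points $p_i^\varepsilon\in U$ with $|p_i^\varepsilon-p_i|<\varepsilon$ and $\nabla\varphi(p_i^\varepsilon)\in B$. By convexity,
\[
\varphi(p_i^\varepsilon)\leq\varphi(o)+\nabla\varphi(p_i^\varepsilon)\cdot(p_i^\varepsilon-o)\leq C,
\]
with $C$ independent of $i$ and $\varepsilon$. Each point of $U$ lies in the convex hull of $p_1^\varepsilon,\dots,p_n^\varepsilon$ once $\varepsilon$ is small. Hence $\varphi\leq C$ on $U$, and (C) gives the extension.

\textbf{Step 2} (Boundary values). Take $p$ and $p'=p+\rho\,(p_{i+1}-p_i)$ in the open edge $(p_i,p_{i+1})$, and translate the segment $[p,p']$ into $U$ by $-\delta\tilde v_i$. As $\delta\to0^+$, the points of $L$ above the translated segment leave every compact set, since $u(L)\subset U\cup\{p_1,\dots,p_n\}$ is disjoint from $[p,p']$. They do so along the $i$-th end, since $[p,p']$ meets no other edge. By \eqref{ends}, $(p_{i+1}-p_i)\cdot\nabla\varphi\to c_i$ uniformly on these segments. Integrating along them gives $\varphi(p')-\varphi(p)=\rho\,c_i$.

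By continuity, $\varphi$ is affine on each closed edge, and the numbers $b_i=\varphi(p_i)$ satisfy $b_{i+1}-b_i=c_i$. Hence $\sum c_i=0$, and $\varphi$ solves \eqref{dirichlet}.

\textbf{Step 3} (Comparison). We recall the usual argument. For $0<\lambda<1$, the function $\varphi-\lambda\varphi_b$ has no maximum in $U$: at such a point $0<D^2\varphi\leq\lambda D^2\varphi_b$, which gives $V\leq\lambda^2V$. Its maximum over $\overline U$ is thus attained on $\partial U$, where $\varphi=\varphi_b$. Letting $\lambda\to1$ gives $\varphi\leq\varphi_b$, and by symmetry $\varphi=\varphi_b$. Therefore
\[
L^\circ=\{u_3=0,\ u\in U,\ y=\nabla\varphi_b(u)\},
\]
and taking closures gives $L=L(c)$.
\end{proof}

\appendix

\section{Appendix: topology}\label{topology}

Here we verify that $L$ is connected. The same argument shows that the choice of half-lines in \eqref{models}, which is that of \cite{BEL,EL}, is forced up to the symmetry $y\mapsto-y$ of the special Lagrangian equations.

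\begin{lemma}\label{connected}
Let $L\subset Z$ be an asymptotically cylindrical special Lagrangian with ends $\Sigma_i\times(\tau_i+\epsilon_i\R^+\tilde v_i)$, where $\epsilon_i=\pm1$ and $i=1,\dots,n$. Then $L$ is connected, and all the $\epsilon_i$ are equal.
\end{lemma}

\begin{proof}
Orient $\Sigma_i$ by $\theta\wedge d(v_i\cdot u)$. Together these spheres bound $\pi^{-1}(\overline U)$, so $\sum[\Sigma_i]=0$ in $H_2(X;\R)$. Up to scale this is the only relation among them, since any $n-1$ of them form an $A_{n-1}$ chain of $(-2)$-spheres, whose intersection matrix is non-degenerate.

Let $L'$ be a component of $L$, and let $E\subset\{1,\dots,n\}$ index the ends it contains. The calibration $\Re\Omega=d(y_2\omega_1-y_1\omega_2)$ is exact, so $L'$ is not compact and $E\neq\emptyset$. On the $i$-th model cylinder, $\Re\Omega=-\epsilon_i\,\theta\wedge d(v_i\cdot u)\wedge dt$, where $t$ increases towards infinity. Truncating the ends of $L'$ and projecting to $X$ therefore gives $\sum_{i\in E}\epsilon_i[\Sigma_i]=0$. Hence $E=\{1,\dots,n\}$ and the signs agree. As every component contains all the ends, there is only one component.
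\end{proof}

\end{document}
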